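\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tS}{\mathrm{S}}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Universal models of Ehrenfeucht theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ehrenfeucht theory, universal model, powerful type, semi-isolation}
\subjclass[2020]{03C15, 03C50, 03C45}

\begin{abstract}
  We prove that every Ehrenfeucht theory has a countable universal model that is not saturated, solving a problem listed by Pillay and Tanovi\'c.
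  More generally, in any theory with a powerful type, all weakly saturated models are universal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $T$ be a complete theory in a countable language, with infinite models.
There are three classical senses in which a countable model of $T$ can be large.
It is \emph{saturated} if it realises all types over its finite subsets, \emph{universal} if every countable model of $T$ embeds in it elementarily, and \emph{weakly saturated} if it realises all types in finitely many variables over the empty set.
Each condition implies the next.
By Vaught \cite{Vaught}, models of any of the three kinds exist exactly when $T$ is \emph{small}, that is, has only countably many such types, and the saturated model is then unique.

A theory with finitely many countable models up to isomorphism, but more than one, is called an \emph{Ehrenfeucht theory}.
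The original example is the theory of a dense linear order without endpoints, with constants $c_0 < c_1 < \cdots$.
The countable model in which the constants have a supremum is not saturated.
It is nonetheless universal, since deleting the supremum leaves a saturated elementary submodel.
In their survey on the number of countable models, Pillay and Tanovi\'c ask whether every Ehrenfeucht theory must likewise have a countable model that is universal but not saturated \cite[Problem~8]{PillayTanovic}.
We show that the answer is positive.

There is a natural candidate for such a model.
Benda \cite{Benda} observed that an Ehrenfeucht theory has a \emph{powerful} type, namely a type $p$ such that every model realising $p$ is weakly saturated.
The prime model over a realisation of $p$ is not saturated, and it contains a copy of each finite subset of each model of $T$.
The difficulty is to make these copies fit together.
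The prime model need not be homogeneous, so a given copy need not extend.
Nor does compactness apply directly, since the formula that isolates the type of a given element over the realisation of $p$ may have to change whenever the finite set grows.

\medskip

We overcome this by a uniformity theorem that holds in every theory.
Its topological part is contained in Section~\ref{sec:Gauge}.
In Section~\ref{sec:Preorder} we consider a preorder on the realisations of a complete type that is a countable union of type-definable relations.
We prove that if every two elements have a common upper bound, then a single type-definable part of the preorder provides such bounds for all pairs.
Consequently, every countable set has an upper bound.

In Sections~\ref{sec:Powerful} and~\ref{sec:Universal} we apply this to the relation of semi-isolation.
For any theory with a powerful type $p$, we obtain the following:
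\begin{itemize}
\item Any countably many finite tuples are semi-isolated by one realisation of $p$ (Proposition~\ref{prp:SemiIsolation}).
\item There is still a powerful type after naming finitely many elements (Theorem~\ref{thm:Constants}).
\item Every weakly saturated model is universal (Theorem~\ref{thm:Universal}).
\end{itemize}
The answer to the question of Pillay and Tanovi\'c is Theorem~\ref{thm:Ehrenfeucht}.
Some related problems are collected in Section~\ref{sec:Questions}.

\medskip

The closest precedent for our method is Newelski's theorem that a type-definable Lascar strong type has finite diameter \cite{Newelski}.
The derivative used in Section~\ref{sec:Gauge} is his \emph{open analysis} of a compact space, and the idea of lifting it along maps between type spaces is his as well.
What is new in Section~\ref{sec:Preorder} is the treatment of relations that are not symmetric.
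It requires a second analysis, on the closure of the set of types of pairs with a common \emph{lower} bound.
Uniform upper bounds for realisations of a powerful type were considered by Sudoplatov \cite{Sudoplatov}, who takes a stronger form of their existence as a hypothesis, the \emph{global pairwise intersection property}.
The uniformity that we need is automatic when $p(x) \cup p(y)$ has finitely many completions, as in the almost $\aleph_0$-categorical theories of Ikeda, Pillay and Tsuboi \cite{IkedaPillayTsuboi}.
We make no assumption of either kind.

\section{Gauged spaces}
\label{sec:Gauge}

The definition and the two lemmas below are adapted from Newelski \cite{Newelski}.
We include proofs, in the form that we need.

\begin{dfn}
  \label{dfn:Gauge}
  A \emph{gauged space} is a compact Hausdorff space $Z$ together with an arbitrary function $\delta_Z\colon Z \rightarrow \bN$, its \emph{gauge}.

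  For a closed set $F \subseteq Z$, let $F'$ consist of those $z \in F$ such that $\delta_Z$ is unbounded on $U \cap F$ for every neighbourhood $U$ of $z$.
  This is again a closed set.
  Define, for ordinals $\alpha$ and limit ordinals $\lambda$,
  \begin{gather*}
    Z^{(0)} = Z,
    \qquad
    Z^{(\alpha+1)} = \bigl( Z^{(\alpha)} \bigr)',
    \qquad
    Z^{(\lambda)} = \bigcap_{\alpha < \lambda} Z^{(\alpha)}.
  \end{gather*}
\end{dfn}

The gauge is \emph{lower semi-continuous} if all the sets $\{\delta_Z \leq n\}$ are closed.

\begin{lem}
  \label{lem:LastDerivative}
  Let $Z$ be a non-empty gauged space with a lower semi-continuous gauge.
  Then there is an ordinal $\alpha$ such that $Z^{(\alpha)} \neq \emptyset$ and $\delta_Z$ is bounded on $Z^{(\alpha)}$.
\end{lem}
\begin{proof}
  Let $F \subseteq Z$ be closed and non-empty.
  By the Baire category theorem, one of the sets $F \cap \{\delta_Z \leq n\}$ has non-empty interior in $F$.
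  This interior is disjoint from $F'$, so $F' \neq F$.
  There is therefore a least ordinal $\gamma$ such that $Z^{(\gamma)} = \emptyset$.
  It is not zero, and by compactness it is not a limit, so $\gamma = \alpha + 1$.
  The restriction of $\delta_Z$ to the compact set $Z^{(\alpha)}$ is then locally bounded, hence bounded.
\end{proof}

\begin{lem}
  \label{lem:Maps}
  Let $f\colon Y \rightarrow Z$ be a continuous map between gauged spaces.
  \begin{enumerate}
  \item If $\delta_Y \leq \delta_Z \circ f + k$ for some $k \in \bN$, then $f\bigl( Y^{(\alpha)} \bigr) \subseteq Z^{(\alpha)}$ for all $\alpha$.
  \item If $f$ is onto and $\delta_Y = \delta_Z \circ f$, then $f\bigl( Y^{(\alpha)} \bigr) = Z^{(\alpha)}$ for all $\alpha$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Both assertions are proved by induction on $\alpha$, the case $\alpha = 0$ being clear.

  For the first, limit stages are clear as well.
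  Let $y \in Y^{(\alpha+1)}$ and let $U$ be a neighbourhood of $f(y)$.
  Then $\delta_Y$ is unbounded on $f^{-1}(U) \cap Y^{(\alpha)}$.
  It follows that $\delta_Z$ is unbounded on the image of this set, which is contained in $U \cap Z^{(\alpha)}$ by the induction hypothesis.
  Thus $f(y) \in Z^{(\alpha+1)}$.

  For the second, only the inclusion $\supseteq$ remains to be proved.
  If $\lambda$ is a limit and $z \in Z^{(\lambda)}$, then the compact sets $f^{-1}(z) \cap Y^{(\alpha)}$ for $\alpha < \lambda$ are non-empty and decreasing, so $f^{-1}(z)$ meets $Y^{(\lambda)}$.

  Now let $z \in Z^{(\alpha+1)}$, and suppose that $f^{-1}(z)$ does not meet $Y^{(\alpha+1)}$.
  By compactness of $f^{-1}(z) \cap Y^{(\alpha)}$, this set is contained in an open set $V$ such that $\delta_Y$ is bounded on $V \cap Y^{(\alpha)}$.
  Then
  \begin{gather*}
    U = Z \setminus f\bigl( Y^{(\alpha)} \setminus V \bigr)
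  \end{gather*}
  is an open neighbourhood of $z$.
  By the induction hypothesis, every point of $U \cap Z^{(\alpha)}$ has a preimage in $Y^{(\alpha)}$, and this preimage must lie in $V$.
  Therefore $\delta_Z$ is bounded on $U \cap Z^{(\alpha)}$, contrary to $z \in Z^{(\alpha+1)}$.
\end{proof}

We shall only use these lemmas through the following consequence.
Its point is that $m$ does not depend on $k$.

\begin{prp}
  \label{prp:Bound}
  Let $(Z,\delta)$ be a non-empty gauged space with a lower semi-continuous gauge.
  Then there exists $m \in \bN$ with the following property.
  Let $Y$ be a compact Hausdorff space and let $f,g_0,g_1\colon Y \rightarrow Z$ be continuous.
  Assume that $f$ is onto, and that for some $k \in \bN$ we have
  \begin{gather*}
    \delta \circ f \leq \delta \circ g_i + k, \qquad i = 0,1.
  \end{gather*}
  Then there is $y \in Y$ such that $\delta\bigl( g_i(y) \bigr) \leq m$ for $i = 0,1$.
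\end{prp}
\begin{proof}
  Let $\alpha$ be as in Lemma~\ref{lem:LastDerivative}, and let $m$ bound $\delta$ on $Z^{(\alpha)}$.
  Given $Y$ and the three maps, equip $Y$ with the gauge $\delta \circ f$.
  By the second part of Lemma~\ref{lem:Maps}, applied to $f$, there exists $y \in Y^{(\alpha)}$.
  By the first part, applied to $g_i$, we have $g_i(y) \in Z^{(\alpha)}$.
\end{proof}

\section{Directed preorders on a complete type}
\label{sec:Preorder}

We work in a monster model $\fC$ of $T$.
Unless parameters are mentioned, types are complete types over $\emptyset$, and $a \equiv b$ means that $\tp(a) = \tp(b)$.
The theory need not be small in this section.

Fix a type $p$, in finitely or countably many variables, and let $X$ be the set of its realisations in $\fC$.
Let $\tS_k(p)$ denote the compact space of types of members of $X^k$.
A relation on $X$ will be called \emph{closed} if it is type-definable without parameters.
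Thus the closed $k$-ary relations correspond to the closed subsets of $\tS_k(p)$.
Closed relations are preserved by intersections, by finite unions and, by compactness, by existential quantification over $X$.

\begin{dfn}
  \label{dfn:Filtration}
  A preorder $\preceq$ on $X$ is $F_\sigma$ if it is a countable union of closed relations, and \emph{directed} if every two members of $X$ have a common upper bound in $X$.

  A \emph{filtration} of $\preceq$ is an increasing sequence $(\preceq_n : n \in \bN)$ of closed reflexive relations, whose union is $\preceq$, such that
  \begin{gather*}
    a \preceq_m b \preceq_n c
    \quad \Longrightarrow \quad
    a \preceq_{m+n} c.
  \end{gather*}
\end{dfn}

Every $F_\sigma$ preorder admits a filtration.
Indeed, write it as a union of closed relations $R_1, R_2, \ldots$, and let $a \preceq_n b$ mean that there is a chain in $X$ of the form
\begin{gather}
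  \label{eq:Chain}
  a = a_0 \mathrel{R_{i_1}} a_1 \mathrel{R_{i_2}} \cdots \mathrel{R_{i_j}} a_j = b,
  \qquad j \geq 0, \quad i_1 + \cdots + i_j \leq n.
\end{gather}
For each $n$ only finitely many sequences of indices are involved, so $\preceq_n$ is closed.

Let us now fix a directed preorder $\preceq$ on $X$, together with a filtration.
For $a,b \in X$ define
\begin{gather*}
  \delta(a,b) = \min \, \bigl\{ n : a \preceq_n c \ \text{and} \ b \preceq_n c \ \text{for some} \ c \in X \bigr\}.
\end{gather*}
This is finite by directedness, and each relation $\delta(a,b) \leq n$ is closed.
We may therefore view $\delta$ as a lower semi-continuous gauge on $\tS_2(p)$.
The definition of a filtration gives
\begin{gather}
  \label{eq:Monotone}
  a \preceq_k a' \ \text{and} \ b \preceq_k b'
  \quad \Longrightarrow \quad
  \delta(a,b) \leq \delta(a',b') + k.
\end{gather}

We want to show that $\delta$ is bounded.
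Let $L \subseteq \tS_2(p)$ be the set of types of pairs that have a common lower bound in $X$, and let $\overline{L}$ be its closure.
Notice that $\tp(a,b) \in L$ whenever $a \preceq b$.
In particular, $L$ is not empty.

\begin{lem}
  \label{lem:Close}
  There exists $m \in \bN$ such that any two types $q,r \in \overline{L}$ have realisations $(a_0,a_1) \vDash q$ and $(b_0,b_1) \vDash r$ satisfying
  \begin{gather*}
    \delta(a_0,b_0) \leq m, \qquad \delta(a_1,b_1) \leq m.
  \end{gather*}
\end{lem}
\begin{proof}
  Let $m$ be given by Proposition~\ref{prp:Bound} for $\bigl( \tS_2(p), \delta \bigr)$.
  The set of pairs $(q,r) \in \tS_2(p)^2$ that have realisations as in the statement is the continuous image of a closed subset of $\tS_4(p)$, so it is closed.
  We may therefore assume that $q,r \in L$.

  Choose $k$ large enough that each of $q$ and $r$ has a realisation with a common $\preceq_k$-lower bound.
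  Let $Y \subseteq \tS_6(p)$ be the closed set of all types of tuples $(a,a_0,a_1,b,b_0,b_1)$ such that
  \begin{gather*}
    (a_0,a_1) \vDash q, \qquad
    (b_0,b_1) \vDash r, \qquad
    a \preceq_k a_i, \qquad
    b \preceq_k b_i \qquad (i = 0,1).
  \end{gather*}
  Let $f,g_0,g_1\colon Y \rightarrow \tS_2(p)$ send such a type to $\tp(a,b)$, $\tp(a_0,b_0)$ and $\tp(a_1,b_1)$, respectively.

  Since $p$ is complete, the automorphisms of $\fC$ act transitively on $X$.
  Hence every $a \in X$ is a common $\preceq_k$-lower bound of some realisation of $q$, and every $b \in X$ is one of some realisation of $r$.
  No condition in the definition of $Y$ relates the first three coordinates to the last three, so $f$ is onto.
  By \eqref{eq:Monotone}, we have $\delta \circ f \leq \delta \circ g_i + k$.
  By the choice of $m$, there is $y \in Y$ such that $\delta\bigl( g_i(y) \bigr) \leq m$ for $i = 0,1$, and any realisation of $y$ contains the desired pairs.
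\end{proof}

\begin{lem}
  \label{lem:BoundedOnL}
  The function $\delta$ is bounded on $L$.
\end{lem}
\begin{proof}
  Let $m$ be as in Lemma~\ref{lem:Close}.
  Apply Proposition~\ref{prp:Bound} again, this time to the space $\overline{L}$ with the restriction of $\delta$, and call the resulting constant $n$.
  We claim that $\delta(r) \leq n + m$ for every $r \in L$.

  Given $r \in L$, let $Y \subseteq \tS_6(p)$ be the closed set of all types of tuples $(a_0,a_1,b_0,b_1,c_0,c_1)$ such that
  \begin{gather*}
    \tp(a_0,a_1) \in \overline{L}, \qquad
    (b_0,b_1) \vDash r, \qquad
    a_i \preceq_m c_i, \qquad
    b_i \preceq_m c_i \qquad (i = 0,1).
  \end{gather*}
  Let $f$ and $g$ send such a type to $\tp(a_0,a_1)$ and to $\tp(c_0,c_1)$, respectively.
  By Lemma~\ref{lem:Close}, the map $f\colon Y \rightarrow \overline{L}$ is onto.
  A common lower bound of $b_0$ and $b_1$ is also one of $c_0$ and $c_1$, so $g$ takes its values in $L \subseteq \overline{L}$.
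  By \eqref{eq:Monotone}, we have $\delta \circ f \leq \delta \circ g + m$.

  By the choice of $n$, used with $g_0 = g_1 = g$, there is a tuple as above for which $\delta(c_0,c_1) \leq n$.
  Another application of \eqref{eq:Monotone} yields
  \begin{gather*}
    \delta(r) = \delta(b_0,b_1) \leq \delta(c_0,c_1) + m \leq n + m.
    \qedhere
  \end{gather*}
\end{proof}

\begin{thm}
  \label{thm:Directed}
  Let $\preceq$ be a directed $F_\sigma$ preorder on the set $X$ of realisations of a complete type, and let $(\preceq_n : n \in \bN)$ be any filtration of $\preceq$.
  \begin{enumerate}
  \item There exists $N \in \bN$ such that for all $a,b \in X$, there is $c \in X$ with $a \preceq_N c$ and $b \preceq_N c$.
  \item Every countable subset of $X$ has an upper bound in $X$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $\ell$ bound $\delta$ on $L$, and let $a,b \in X$.
  Choose any common upper bound $d$ of $a$ and $b$.
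  Since $\tp(a,d) \in L$, there is $d' \in X$ such that $a \preceq_\ell d'$ and $d \preceq_\ell d'$.
  Now $b \preceq d'$, so $\tp(b,d') \in L$, and there is $c \in X$ such that $b \preceq_\ell c$ and $d' \preceq_\ell c$.
  This proves the first assertion, with $N = 2\ell$.

  For the second, let $(a_k : k \in \bN)$ be a sequence in $X$.
  Given $n$, let $c_n = a_n$, and for $k = n-1, \ldots, 0$, in this order, choose $c_k \in X$ such that $a_k \preceq_N c_k$ and $c_{k+1} \preceq_N c_k$.
  Then $a_k \preceq_N c_k \preceq_{kN} c_0$ for all $k \leq n$.
  Since $n$ was arbitrary, the partial type in $x$ which says that
  \begin{gather*}
    x \vDash p
    \qquad \text{and} \qquad
    a_k \preceq_{(k+1)N} x \quad \text{for all} \ k \in \bN
  \end{gather*}
  is finitely satisfiable.
  Any realisation of it is an upper bound of the sequence.
\end{proof}

When $\preceq$ is an equivalence relation with a single class, and the filtration is symmetric, the first assertion says that this class has finite diameter.
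This is the situation treated by Newelski.
The next two examples mark the limits of Theorem~\ref{thm:Directed}.

\begin{exm}
  The type has to be complete.
  Let $T$ be the theory of pairwise distinct constants $(c_n : n \in \bN)$.
  For $a,b \in \fC$, let $a \preceq b$ if either $a = b$, or for some $n$ we have $b = c_n$ and $a \notin \{c_k : k > n\}$.
  This is a directed order on $\fC$, and a countable union of type-definable relations, but the set of constants has no upper bound.
\end{exm}

\begin{exm}
  \label{exm:Uncountable}
  Uncountable sets need not have upper bounds.
  Let $T$ be the theory of an infinite set, and let $p$ be the type of an injective sequence $a = (a_i : i \in \bN)$.
  Write $a[k] = \{a_i : i < 2^k\}$, and let $a \preceq b$ if there is $n$ such that $a[k] \subseteq b[k+n]$ for all $k$.
  This is an $F_\sigma$ preorder.
  It is directed, since deleting repetitions from $a_0,b_0,a_1,b_1,\ldots$ yields a common upper bound of $a$ and $b$.
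  On the other hand, $\aleph_1$ sequences with pairwise disjoint ranges have no common upper bound.
\end{exm}

\section{Powerful types}
\label{sec:Powerful}

From now on all tuples are finite, and $\tS(T)$ denotes the set of all types in finitely many variables.
For a tuple $b$, let $T_b$ be the theory of $(\fC,b)$, in the language with new constants for $b$.
It is determined by $\tp(b)$.
We use the terms \emph{weakly saturated} and \emph{universal} as in the introduction, but for models of any cardinality.
In particular, universality always refers to elementary embeddings of countable models.

\begin{dfn}
  A type $p \in \tS(T)$ is \emph{powerful} if every model of $T$ that realises $p$ is weakly saturated.
\end{dfn}

Some authors require in addition that $p$ be non-isolated.
By the omitting types theorem and the Ryll-Nardzewski theorem, this is automatic unless $T$ is $\aleph_0$-categorical.

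If $T$ has a powerful type, then it has a countable weakly saturated model, so it is small, and so is every $T_a$.
We recall from Vaught \cite{Vaught} that a small theory has a countable saturated model and a countable atomic model, and that a countable atomic model is prime.
In a small theory we may therefore choose, for each tuple $a$, a countable elementary submodel $M_a$ of $\fC$ that contains $a$ and is atomic over $a$.

The argument for the following is due to Benda \cite{Benda}.

\begin{fct}
  \label{fct:Benda}
  If $T$ has only finitely many countable models up to mutual elementary embeddability, then it has a powerful type.
\end{fct}
\begin{proof}
  Mutually embeddable models realise the same types.
  We can therefore find finitely many types such that every countable model that is not weakly saturated omits one of them.
  Let $p$ be the type of a tuple that contains a realisation of each.
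  A model that realises $p$ has a countable elementary submodel that does, and the latter must be weakly saturated.
\end{proof}

The next notion goes back to Pillay \cite{Pillay:Instability,Pillay:Stable}.

\begin{dfn}
  A tuple $a$ \emph{semi-isolates} a tuple $b$ if there is a formula $\varphi(x,y) \in \tp(a,b)$ such that every solution of $\varphi(a,y)$ in $\fC$ realises $\tp(b)$.
  We then say that $\varphi$ \emph{witnesses} this.
\end{dfn}

Whether all solutions of $\varphi(a,y)$ realise a given type depends only on $\tp(a)$.
Semi-isolation is clearly reflexive.
It is also transitive: if $\varphi$ witnesses that $a$ semi-isolates $b$, and $\psi$ that $b$ semi-isolates $c$, then $\exists y \, \bigl( \varphi(x,y) \wedge \psi(y,z) \bigr)$ witnesses that $a$ semi-isolates $c$.
Finally, if $\tp(b/a)$ is isolated, then $a$ semi-isolates $b$.

\begin{prp}
  \label{prp:SemiIsolation}
  Let $p$ be a powerful type.
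  \begin{enumerate}
  \item There is a formula $\varphi(x,y)$ such that $p(x) \cup \{\varphi(x,y)\} \vdash p(y)$, and for all $a,b \vDash p$ there is $c \vDash p$ satisfying $\varphi(c,a) \wedge \varphi(c,b)$.
  \item For every countable family of tuples, there is a realisation of $p$ that semi-isolates each of them.
  \end{enumerate}
\end{prp}
\begin{proof}
  Let us first consider finitely many tuples.
  The type of their concatenation is realised in $M_a$, for $a \vDash p$.
  Applying an automorphism of $\fC$, we find a realisation of $p$ over which each of the given tuples has an isolated type.
  This realisation semi-isolates each of them.

  For $a,b \vDash p$, write $b \preceq a$ if $a$ semi-isolates $b$.
  By the above, this is a directed preorder.
  Let $\Phi$ be the countable set of formulas $\varphi(x,y)$ such that $p(x) \cup \{\varphi(x,y)\} \vdash p(y)$.
  Then $b \preceq a$ if and only if $\varphi(a,b)$ holds for some $\varphi \in \Phi$, so $\preceq$ is $F_\sigma$, and Theorem~\ref{thm:Directed} applies.

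  The set $\Phi$ contains $x = y$, and is closed under disjunction and under the composition of formulas used above for transitivity.
  Therefore, if we construct a filtration from $\Phi$ as in \eqref{eq:Chain}, then each of its terms is defined, on realisations of $p$, by a single member of $\Phi$.
  The first assertion now follows from the first part of Theorem~\ref{thm:Directed}.

  For the second, choose for each of the given tuples a realisation of $p$ that semi-isolates it.
  These realisations have a common upper bound by the second part of Theorem~\ref{thm:Directed}, and we conclude by transitivity.
\end{proof}

Naming a tuple in a weakly saturated model may destroy weak saturation.
In Ehrenfeucht's example, this happens if we name the supremum of the constants.
In the presence of a powerful type, we can always avoid this by choosing another tuple of the same type.

\begin{lem}
  \label{lem:Extension}
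  Assume that $T$ has a powerful type.
  Let $M \vDash T$ be countable and weakly saturated, and let $r(y) \in \tS(T)$.
  Then $r$ has a realisation $b$ in $M$ such that $(M,b)$ is a weakly saturated model of $T_b$.
\end{lem}
\begin{proof}
  Suppose not, and let $(b_i : i \in \bN)$ list all the realisations of $r$ in $M$, possibly with repetitions.
  For each $i$ there is a type $q_i(y,z_i) \in \tS(T)$, extending $r(y)$, such that $M$ omits $q_i(b_i,z_i)$.

  Fix a realisation $b^*$ of $r$ in $\fC$, and for each $i$ choose $d_i^*$ such that $(b^*,d_i^*) \vDash q_i$.
  By Proposition~\ref{prp:SemiIsolation}, there is a tuple $c^*$ that semi-isolates every $(b^*,d_i^*)$.
  Let $\varphi_i(x,y,z_i)$ witness this.

  Since $M$ is weakly saturated, it contains a pair of tuples $(c,b) \equiv (c^*,b^*)$.
  Then $b = b_i$ for some $i$.
  The formula $\exists z_i \, \varphi_i(x,y,z_i)$ holds of $(c^*,b^*)$, hence of $(c,b_i)$, so there is $d$ in $M$ satisfying $\varphi_i(c,b_i,d)$.
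  Since $c \equiv c^*$, every solution of $\varphi_i(c,y,z_i)$ realises $q_i$.
  Thus $d$ realises $q_i(b_i,z_i)$ in $M$, a contradiction.
\end{proof}

In order to iterate this lemma, we need its hypothesis to hold for $T_b$ as well.
This does not follow from Fact~\ref{fct:Benda} by counting isomorphism types: Woodrow \cite{Woodrow} constructed an Ehrenfeucht theory $T$ such that some $T_b$ has infinitely many countable models.

\begin{thm}
  \label{thm:Constants}
  If $T$ has a powerful type, then so does $T_b$, for every tuple $b$.
\end{thm}
\begin{proof}
  Let $a$ realise a powerful type, so $M_a$ is countable and weakly saturated.
  By Lemma~\ref{lem:Extension}, after replacing $b$ with a tuple of the same type, we may assume that $b$ lies in $M_a$ and that $(M_a,b)$ is weakly saturated.

  Let $c$ be a tuple in $M_a$.
  If $\theta(a,y,z)$ isolates $\tp(b,c/a)$, then $\theta(a,b,z)$ isolates $\tp(c/a,b)$.
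  Thus $M_a$ is atomic, and hence prime, over $(a,b)$.
  It follows that $(M_a,b)$ embeds elementarily in every model of $T_b$ that realises $\tp(a/b)$.
  Every such model is therefore weakly saturated, which means that $\tp(a/b)$ is a powerful type of $T_b$.
\end{proof}

\section{Universal models}
\label{sec:Universal}

Embeddings can now be constructed one element at a time.

\begin{thm}
  \label{thm:Universal}
  If $T$ has a powerful type, then every weakly saturated model of $T$ is universal.
  In particular, a type is powerful if and only if every model that realises it is universal.
\end{thm}
\begin{proof}
  Let $M$ be weakly saturated.
  Passing to an elementary submodel that realises a powerful type, we may assume that $M$ is countable.
  Let $(e_i : i \in \bN)$ enumerate an arbitrary countable model of $T$.
  We choose elements $b_i \in M$ by induction, so that for every $n$,
  \begin{gather*}
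    b_{<n} \equiv e_{<n}
    \qquad \text{and} \qquad
    (M,b_{<n}) \ \text{is weakly saturated}.
  \end{gather*}
  For $n = 0$ this is our hypothesis on $M$.
  Given $b_{<n}$, let $q(y_{<n},y_n) = \tp(e_{<n},e_n)$.
  Then $q(b_{<n},y_n)$ is a complete type of $T_{b_{<n}}$, and this theory has a powerful type by Theorem~\ref{thm:Constants}.
  Lemma~\ref{lem:Extension}, applied to $T_{b_{<n}}$, its model $(M,b_{<n})$ and the type $q(b_{<n},y_n)$, provides $b_n$ as required.

  The map $e_i \mapsto b_i$ is then an elementary embedding into $M$.
  The last assertion follows, since every universal model is weakly saturated.
\end{proof}

\begin{cor}
  \label{cor:Prime}
  Assume that $T$ is not $\aleph_0$-categorical, and let $a$ realise a powerful type.
  Then the prime model $M_a$ over $a$ is universal and not saturated.
\end{cor}
\begin{proof}
  It is universal by Theorem~\ref{thm:Universal}.
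  By the Ryll-Nardzewski theorem, for some $n$ there are infinitely many $n$-types over $\emptyset$, and hence over $a$.
  By compactness, one of the $n$-types over $a$ is not isolated.
  Being atomic over $a$, the model $M_a$ omits it.
\end{proof}

Combining Fact~\ref{fct:Benda}, Theorem~\ref{thm:Universal} and Corollary~\ref{cor:Prime}, we obtain the solution of \cite[Problem~8]{PillayTanovic}.

\begin{thm}
  \label{thm:Ehrenfeucht}
  Every Ehrenfeucht theory has a countable universal model that is not saturated.
  Moreover, this model can be taken to be prime over a finite tuple, and the universal models of the theory are exactly the weakly saturated ones.

  The same holds for every theory that is not $\aleph_0$-categorical and has only finitely many countable models up to mutual elementary embeddability.
\end{thm}

\begin{cor}
  Every Ehrenfeucht theory has two non-isomorphic countable models, each of which embeds elementarily in the other.
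  A theory with exactly three countable models up to isomorphism has exactly two up to mutual elementary embeddability.
\end{cor}
\begin{proof}
  For the first assertion, take the countable saturated model and the model given by Theorem~\ref{thm:Ehrenfeucht}.
  The prime model omits a non-isolated type, so neither of these two embeds in it.
  This proves the second assertion.
\end{proof}

In Theorem~\ref{thm:Universal}, it is not enough to assume that $T$ is small.

\begin{exm}
  Let $T$ say that $E$ is an equivalence relation with infinitely many classes, and that $(P_n : n \in \bN)$ are pairwise disjoint unary predicates, each of which meets every class in an infinite set.
  This theory is complete, eliminates quantifiers, and is small.
  Define the \emph{dimension} of a class to be the number of its members that lie in no $P_n$.
  Let $M$ be a countable model in which all dimensions are finite, and every finite dimension occurs infinitely often.
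  Then $M$ is weakly saturated by quantifier elimination, but no model with a class of infinite dimension embeds in $M$.
\end{exm}

\section{Further questions}
\label{sec:Questions}

We end with three questions that our argument does not answer.

\subsection*{Embeddings between arbitrary countable models}

Theorem~\ref{thm:Ehrenfeucht} identifies the top class of countable models under elementary embeddability with the top class under inclusion of the sets of realised types.
For a type that is not powerful, we have no reason to expect semi-isolation to be directed, so Theorem~\ref{thm:Directed} gives no information about the other classes.

\begin{qst}
  Let $M$ and $N$ be countable models of an Ehrenfeucht theory, and assume that every type realised in $M$ is realised in $N$.
  Must $M$ embed elementarily in $N$?
\end{qst}

\subsection*{Uniform isolation}

The formula $\varphi$ of Proposition~\ref{prp:SemiIsolation} determines the type of $y$ over $\emptyset$, but it may leave infinitely many possibilities for the type of $y$ over $c$.
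Sudoplatov's global pairwise intersection property \cite{Sudoplatov} asks, among other things, that there be only finitely many.

\begin{qst}
  In an Ehrenfeucht theory, can $\varphi$ be chosen so that $\varphi(c,y)$ belongs to only finitely many complete types over $c$, for $c \vDash p$?
\end{qst}

\subsection*{Large finite sets and the order property}

Our proof gives, for each $n$, one formula that provides upper bounds for all sets of $n$ realisations of a powerful type $p$.
Example~\ref{exm:Uncountable}, together with compactness, shows that for general preorders the dependence on $n$ cannot be removed.

\begin{qst}
  Let $p$ be a powerful type of an Ehrenfeucht theory.
  Is there a formula $\varphi(x,y)$, with $p(x) \cup \{\varphi(x,y)\} \vdash p(y)$, such that $p(x) \cup \{\varphi(x,a) : a \in A\}$ is consistent for every finite set $A$ of realisations of $p$?
\end{qst}

A positive answer would imply that no Ehrenfeucht theory is stable, a weak form of \cite[Conjecture~1]{PillayTanovic}.
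To see this, notice that no $a \vDash p$ semi-isolates all realisations of $p$.
Otherwise, by compactness, the invariant set $p(\fC)$ would be definable, and $p$ would be isolated.
Given $a_0, \ldots, a_n \vDash p$, we could then choose $b \vDash p$ not semi-isolated by $a_n$, and $a_{n+1} \vDash p$ such that $\varphi(a_{n+1},y)$ holds of each of $a_0, \ldots, a_n, b$.
By transitivity of semi-isolation, for distinct $i$ and $j$ the formula $\varphi(a_j,a_i)$ would hold exactly when $i < j$.

\end{document}
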